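# Curved fronts of the lattice Allen–Cahn equation: a short proof by squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jukić and Hupkes proved that front-like solutions of the Allen–Cahn equation on $\mathbb Z^2$ converge to a modulated travelling wave whose phase follows a discrete curvature flow. We give a short proof under the same hypotheses. It rests on one stability estimate, whose loss is linear in the slope of the interface. A squeezing argument based on this estimate replaces the $\omega$-limit points and the Liouville theorem of the original proof. We also extend their convergence theorem from asymptotically periodic to uniquely ergodic data.

## 1. Introduction

### Setting

Consider
$$\dot u=\Delta u+g(u),\qquad (\Delta u)_{ij}=u_{i+1,j}+u_{i-1,j}+u_{i,j+1}+u_{i,j-1}-4u_{ij},\tag{1}$$
with $u(0)=u^0\in\ell^\infty(\mathbb Z^2)$. The hypotheses are those of [JH1].

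**(Hg)** $g\in C^2(\mathbb R)$ and $g'(0),g'(1)<0$. For some $a\in(0,1)$, we have $g>0$ on $(-\infty,0)\cup(a,1)$ and $g<0$ on $(0,a)\cup(1,\infty)$.

As in [JH1], we take the planar waves from Mallet-Paret [MP2]. For each angle $\theta$, equation (1) has a solution $\Phi_\theta(i\cos\theta+j\sin\theta-c_\theta t)$ with $0\le\Phi_\theta\le1$, $\Phi_\theta(-\infty)=0$ and $\Phi_\theta(\infty)=1$. If $c_\theta\ne0$, then $\Phi_\theta'>0$. These facts are needed to state the theorem, and they are the only results on lattice equations that we quote.

**(HΦ)** $c:=c_0\neq0$. We write $\Phi=\Phi_0$, normalized by $\Phi(0)=\frac12$.

**(H0)** $\limsup_{i\to-\infty}\sup_j u^0_{ij}<a<\liminf_{i\to\infty}\inf_j u^0_{ij}$.

Throughout, $\|\cdot\|$ is the supremum norm and $T$ is the shift $j\mapsto j+1$. For a sequence $v=(v_j)$, put
$$\partial v=Tv-v,\qquad \bar\partial v=T^{-1}v-v,\qquad \Delta_1=\partial+\bar\partial=-\partial\bar\partial,\qquad \Phi[v]_{ij}=\Phi(i-v_j).$$
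Note that $\Phi[v]$ decreases as $v$ increases.

The discrete curvature flow of [JH1] is
$$\beta^{-1}\dot\Gamma=\beta^{-3}\Delta_1\Gamma+c+c_2(1-\beta^{-1}),\qquad \beta=\sqrt{1+\tfrac12(\partial\Gamma)^2+\tfrac12(\bar\partial\Gamma)^2},\tag{2}$$
where $c_2$ denotes $[\partial_\theta^2c_\theta]_{\theta=0}$. We use $c_2$ only through the second-order expansion of $c_\theta$, which is established in Lemma 7.

Let $B=\max(2,\|u^0\|)$, and give $X=[-B,B]^{\mathbb Z^2}$ the product topology. Call $u^0$ *uniquely ergodic* if, for every continuous $f:X\to\mathbb R$, the averages $\frac1k\sum_{l=0}^{k-1}f(T^{j+l}u^0)$ converge to a constant as $k\to\infty$, uniformly in $j$.

**Theorem.** *Assume (Hg), (HΦ) and (H0).*

**(a)** *For all large $t$, each row $j$ has a unique index $i_*$ with $0<u_{i_*,j}(t)\le\frac12<u_{i_*+1,j}(t)$. The phase $\gamma_j(t)=i_*-\Phi^{-1}(u_{i_*,j}(t))$ satisfies*
$$\zeta(t):=\|u(t)-\Phi[\gamma(t)]\|+\|\partial\gamma(t)\|\longrightarrow0\qquad(t\to\infty).$$

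**(b)** *There is a constant $C$ such that, for all large $\tau$, the solution of (2) with $\Gamma(\tau)=\gamma(\tau)$ is global and satisfies*
$$\sup_{t\ge\tau}\|\Gamma(t)-\gamma(t)\|\le C\zeta(\tau).$$
*In particular, this supremum tends to $0$ as $\tau\to\infty$.*

**(c)** *If $u^0$ is uniquely ergodic, then $\sup_{i,j}|u_{ij}(t)-\Phi(i-ct-\mu)|\to0$ for some $\mu\in\mathbb R$. This applies in particular if $u^0_{ij}-u^{\rm per}_{ij}\to0$ as $|i|+|j|\to\infty$, where $u^{\rm per}$ is periodic in $j$.*

### Previous work

Part (a), the last sentence of (b) and the asymptotically periodic case of (c) are due to Jukić and Hupkes [JH1]. They contain all the main results of that paper (Proposition 2.1 and Theorems 2.2–2.4).

Their proof follows Matano and Nara's treatment of the PDE [MN]; see also [RR]. It constructs $\omega$-limit points and identifies them through a lattice version of the Liouville theorem of Berestycki and Hamel [BH]. A series of compactness arguments then shows that the interface flattens, and barriers control the subsequent motion.

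The sequel [JH2] treats rational directions for $g\in C^3$. It simplifies the first stage but still uses $\omega$-limit points. De Rijk and van Winden [RW] treat small perturbations of fronts in PDE systems by semigroup methods. I know of no other proof of the lattice theorem.

### What is new

The main point is that **the barriers alone force the interface to flatten**. We show that barriers started with slope $\delta$ lose only $O(\delta)$ in phase over all time; the loss in [JH1] is $O(\delta^{1/3})$. Two barriers enclosing $u$ can be moved closer by a small amount $\eta$, at the price of a slope $\eta/R$, where $R$ is as large as we like. Since the loss is linear, the gain exceeds it.

The remaining steps also become shorter.

| In [JH1] | Here |
|---|---|
| $\omega$-limit points, Liouville theorem, monotonicity and flatness by compactness (§§3–5) | One squeezing argument (Proposition 5) |
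| Fredholm theory of mixed-type equations [MP1, MP2] | An elementary index count (Lemma 1) |
| Bessel function inequalities (§6) | The variance of a Poisson variable |
| Two nonlinear comparison principles and a gradient bound for (2) (§8.2) | One use of Gronwall's inequality |
| A formula for $c_2$ quoted from [HM] (§8.3) | The same barriers, with a linear phase (Lemma 7) |

The linear error bound in (b) and the uniquely ergodic case of (c) go beyond [JH1]. The latter is left open in its introduction.

Several ideas are borrowed. Trading an additive error for a phase shift is due to Fife and McLeod [FM]. The barrier ansatz with a corrector and the discrete Cole–Hopf flow come from [JH1], which builds on [HHV] and [MN]. Squeezing between two translates of a one-dimensional wave is Chen's method [C]. There, one of the two barriers improves at each step. Here, which barrier improves depends on the row, and we interpolate slowly between the two cases.

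## 2. Preliminaries

The profile satisfies
$$-c\Phi'=\Phi(\cdot+1)+\Phi(\cdot-1)-2\Phi+g(\Phi).$$
Hence $\Phi\in C^3$ with bounded derivatives, and $\Phi'(\pm\infty)=0$. Put $\ell=\min_{[-2,2]}\Phi'$, so that $0<\ell<\frac14$.

**Comparison.** For $t>0$, the operator $e^{t\Delta}=e^{-4t}e^{t(\Delta+4)}$ is convolution with a strictly positive probability kernel. Let $z=u^+-u^-$, where $u^+$ is a bounded supersolution of (1) and $u^-$ is a bounded subsolution. Let $L$ be a Lipschitz constant for $g$ on an interval containing their values. Then
$$z(t)\ge e^{-Lt}e^{t\Delta}z(0)\ge0\qquad\text{if }z(0)\ge0,\tag{3}$$
$$z(t)\le e^{Lt}e^{t\Delta}\big(z(0)_+\big)\qquad\text{if }u^\pm\text{ are solutions}.\tag{4}$$
Indeed, $y=e^{(4+L)t}z$ satisfies $\dot y\ge(\Delta+4+k)y$ for some $0\le k_{ij}(t)\le2L$, with equality for solutions. The operator $\Delta+4$ preserves positivity, so integrating and iterating gives both bounds.

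By (3), the flow preserves $X$. By (4), each $u_{ij}(t)$ is a continuous function of the initial datum in $X$.

**The corrector.** Fix $m>0$ with $2m<\min(-g'(0),-g'(1))$. Then $b=(g'(\Phi)+2m)_+$ is supported in a compact interval $I$, so we can fix $K>0$ with
$$K\Phi'-g'(\Phi)\ge2m\quad\text{on }\mathbb R.\tag{5}$$
Define $\mathcal L:C^1_b(\mathbb R)\to C_b(\mathbb R)$ by
$$\mathcal Lr=cr'+r(\cdot+1)+r(\cdot-1)-2r+g'(\Phi)r.$$
Then $\mathcal L\Phi'=0$.

**Lemma 1.** *There are $r\in C_b^1(\mathbb R)$ and $d\in\mathbb R$ with $\mathcal Lr+d\Phi'+\Phi''=0$.*

*Proof.* Put $k=2+b-g'(\Phi)\ge2+2m$. By variation of constants, $r\mapsto kr-cr'$ has a positive inverse, of norm at most $1/(2+2m)$ on $C_b$. The sum of the two shifts has norm $2$, so a Neumann series shows that $b-\mathcal L$ has a positive inverse. Multiplication by $b$ is compact from $C_b^1$ to $C_b$. Hence $\mathcal L$ is Fredholm of index $0$, and $(r,d)\mapsto\mathcal Lr+d\Phi'$ has index $1$. To see that this map is onto, it suffices to show that $(\Phi',0)$ spans its kernel.

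Let $\mathcal Lr+d\Phi'=0$. Changing sign and subtracting a multiple of $\Phi'$, we may assume $d\ge0$ and $\min_Ir=0$. Then $(b-\mathcal L)r=br+d\Phi'\ge0$, so $r\ge0$ on $\mathbb R$. At any zero $x$ of $r$, the equation reads
$$r(x+1)+r(x-1)+d\Phi'(x)=0.$$
Thus $d=0$, and $r$ vanishes on a translate of $\mathbb Z$. Finally, $cr'\le\|k\|r$, so $e^{-\|k\|x/c}r(x)$ is monotone. Therefore $r\equiv0$. ∎

We fix this pair $(r,d)$.

## 3. The stability estimate

Let $V(t)$, $t\ge0$, be sequences with $\partial V(0)$ bounded and $V-V(0)\in C^1([0,\infty);\ell^\infty)$. Define the *defect* of $V$ by
$$E(t)=\|\dot V-c-\Delta_1V-d(\partial V)^2\|+\|\partial V\|\,\|\Delta_1V\|+\|\partial V\|^3 .$$

**Lemma 2.** *There are $\bar\delta,C>0$, depending only on $g$, with the following property. Suppose that $\|\partial V(t)\|\le\delta$ and $E(t)\le\delta$ for all $t\ge0$, where $\delta\le\bar\delta$. Then there are functions*
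$$0\le q(t)\le C\Big(\delta+\int_0^tE\Big),\qquad 0\le\varepsilon(t)\le C\delta,$$
*such that every bounded solution $u$ of (1) satisfies*
$$u(0)\le\Phi[V(0)]+\delta\ \Longrightarrow\ u(t)\le\Phi[V(t)-q(t)]+\varepsilon(t),$$
$$u(0)\ge\Phi[V(0)]-\delta\ \Longrightarrow\ u(t)\ge\Phi[V(t)+q(t)]-\varepsilon(t).$$
*If $E(t)\to0$ as $t\to\infty$, then $\varepsilon(t)\to0$.*

*Proof.* Put $\alpha=(\partial V)^2$. We have $(\bar\partial V)_j^2=\alpha_{j-1}$ and $(\partial V)^2-(\bar\partial V)^2=(\partial V-\bar\partial V)\Delta_1V$. Also $\|\partial V\|\,\|\dot V-c\|=O(E)$. Consequently,
$$\alpha_{j\pm1}-\alpha_j,\qquad\dot\alpha,\qquad\alpha(\dot V-c),\qquad\alpha\|\partial V\|,\qquad\alpha^2\qquad\text{are all }O(E).$$

Let $W_{ij}=\Phi(\xi)+\alpha_jr(\xi)$, where $\xi=i-V_j\pm q$ and $q(t)$ is to be chosen. Evaluate $\Phi$, $r$ and their derivatives at $\xi$. The wave equation and Taylor's formula give
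$$\begin{aligned}
\dot W&=\pm\dot q\,(\Phi'+\alpha r')-(c+\Delta_1V+d\alpha)\Phi'-c\alpha r'+O(E),\\
W_{i+1,j}+W_{i-1,j}-2W_{ij}&=-c\Phi'-g(\Phi)+\alpha\big(\mathcal Lr-cr'-g'(\Phi)r\big),\\
W_{i,j+1}+W_{i,j-1}-2W_{ij}&=-\Phi'\,\Delta_1V+\alpha\Phi''+O(E),\\
g(W)&=g(\Phi)+\alpha g'(\Phi)r+O(E).
\end{aligned}$$
Subtract the last three lines from the first. By Lemma 1,
$$\big|\dot W-\Delta W-g(W)\mp\dot q\,(\Phi'+\alpha r')\big|\le C_0E,$$
where $C_0$ depends only on $g$.

Now define $p$ and $q$ by
$$\dot p=-mp+C_0E,\quad p(0)=2\delta,\qquad\qquad\dot q=Kp,\quad q(0)=0.$$
Then $0\le p\le C\delta$ and $q(t)\le\frac Km\big(2\delta+C_0\int_0^tE\big)$. By (5), the functions $U^\pm=W\pm p$ satisfy
$$\pm\big(\dot U^\pm-\Delta U^\pm-g(U^\pm)\big)\ge p\,\big(-m+K\Phi'-g'(\Phi)-C\delta\big)\ge0$$
if $\bar\delta$ is small. Moreover,
$$\pm\big(U^\pm(0)-\Phi[V(0)]\big)\ge2\delta-\|r\|\delta^2\ge\delta.$$
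Apply (3), and set $\varepsilon=p+\|r\|\,\|\partial V\|^2$. If $E\to0$, both terms of $\varepsilon$ tend to $0$. ∎

Phases with small defect are supplied by the Cole–Hopf flow
$$S_tv=ct+\tfrac1d\log\big(e^{t\Delta_1}e^{dv}\big),$$
which we read as $S_tv=ct+e^{t\Delta_1}v$ if $d=0$. The map $S_t$ preserves order and commutes with $T$ and with adding constants. So it is nonexpansive on $\ell^\infty$, and $\|\partial S_tv\|\le\|\partial v\|$.

**Lemma 3.** *Suppose that $\operatorname{osc}v:=\sup v-\inf v\le M$ and $\|\partial v\|\le\delta\le1$. Then the defect of $V(t)=S_tv$ satisfies*
$$E(t)\le C\delta^2,\qquad E(t)\to0,\qquad\int_0^\infty E\le C\delta,$$
*where $C$ depends only on $M$ and $d$.*

*Proof.* If $Y$ is a Poisson variable with mean $t$, then $e^{t\partial}=\mathbb E\,T^Y$. Differentiating in $t$ gives $\partial e^{t\partial}=\mathbb E[(Y/t-1)T^Y]$. This operator has norm at most $\sqrt{\operatorname{Var}Y}/t=t^{-1/2}$. The same holds for $\bar\partial$. Since $e^{t\Delta_1}=e^{t\bar\partial}e^{t\partial}$ and $\Delta_1=-\bar\partial\partial$, every $h\in\ell^\infty$ satisfies
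$$\max\big(\|\partial e^{t\Delta_1}h\|,\ t^{1/2}\|\Delta_1e^{t\Delta_1}h\|\big)\le\|\partial e^{t\partial}h\|\le\min\big(\|\partial h\|,\ t^{-1/2}\|h\|\big).\tag{6}$$

We may assume $\|v\|\le M$, so that $\|V-ct\|\le M$. Put $\rho=\min(\delta,t^{-1/2})$. The function $h=e^{d(V-ct)}$ (or $h=V-ct$ if $d=0$) solves $\dot h=\Delta_1h$. Hence (6) gives
$$\|\partial V\|\le C\rho,\qquad\|\dot V-c\|\le C\rho\,t^{-1/2}.$$
For $d\ne0$, the equation for $h$ says $\dot V-c=(e^{d\partial V}+e^{d\bar\partial V}-2)/d$. Therefore, for every $d$,
$$\dot V=c+\Delta_1V+\tfrac d2\big((\partial V)^2+(\bar\partial V)^2\big)+O(\|\partial V\|^3).\tag{7}$$
It follows that $\|\Delta_1V\|\le C\rho\,t^{-1/2}$. Also $\|\Delta_1V\|\le2\|\partial V\|$. Using (7) again,
$$E\le C\big(\|\partial V\|\,\|\Delta_1V\|+\|\partial V\|^3\big)\le C\rho^2\min(1,t^{-1/2}).$$
Finally, $\int_0^\infty\rho^2t^{-1/2}\,dt=4\delta$. ∎

Lemmas 2 and 3 combine to give the estimate on which the proof rests.

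**Proposition 4.** *For each $M>0$ there are $\delta_M,C_M>0$ with the following property. If $\operatorname{osc}v\le M$ and $\|\partial v\|\le\delta\le\delta_M$, then for all $\tau,t\ge0$,*
$$u(\tau)\le\Phi[v]+\delta\ \Longrightarrow\ u(\tau+t)\le\Phi[S_tv-C_M\delta]+\varepsilon(t),$$
$$u(\tau)\ge\Phi[v]-\delta\ \Longrightarrow\ u(\tau+t)\ge\Phi[S_tv+C_M\delta]-\varepsilon(t).$$
*Here $\varepsilon(t)\le C_M\delta$, and both $\varepsilon(t)$ and $\|\partial S_tv\|$ tend to $0$ as $t\to\infty$.*

## 4. Squeezing

Let $u$ be the solution in the Theorem. We write $o(1)$ for quantities that tend to $0$ as $t\to\infty$, uniformly on the lattice. Call $D>0$ a *width* if, for all large $t$, there are sequences $v(t)$ with
$$\|\partial v(t)\|=o(1),\qquad\Phi[v(t)+D]-o(1)\le u(t)\le\Phi[v(t)]+o(1).\tag{8}$$

**Proposition 5.** *There are arbitrarily small widths.*

*Proof.* **Step 1: a width exists.** Let $y(t;s)$ solve $\dot y=g(y)$ with $y(0)=s$. By (H0), there is $a_-\in(0,a)$ such that $(u^0-a_-)_+$ vanishes on a left half-plane. By (4) and (3),
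$$\limsup_{i\to-\infty}\,\sup_ju_{ij}(t)\le y(t;a_-),\qquad u(t)\le y(t;B).$$
The right-hand sides tend to $0$ and $1$ respectively as $t\to\infty$. Symmetric lower bounds hold. So, given $\delta>0$, we can choose first $\tau$ and then a constant $N_0$ such that
$$\Phi[N_0]-\delta\le u(\tau)\le\Phi[-N_0]+\delta.$$
For small $\delta$, Proposition 4 with constant $v$ gives $N>0$ such that
$$\Phi[ct+N]-o(1)\le u(t)\le\Phi[ct-N]+o(1).\tag{9}$$
Thus $2N$ is a width.

If $\Phi[v']\le\Phi[v]+\epsilon$ with $\epsilon<\ell$, then $v\le v'+1$, as one sees by taking $i=\lceil v'_j\rceil$. So (8) and (9) show that, for every width $D\le2N$,
$$\|v(t)-ct\|\le3N+1\qquad\text{for large }t.\tag{10}$$

**Step 2: choice of constants.** Suppose that the infimum $D_*$ of the widths is positive. Put $M=8N+2$ and
$$\sigma=\tfrac12\min_{|x|\le3N+2}\big(\Phi(x)-\Phi(x-D_*)\big)>0,\qquad\omega_R=\sup\{\Phi'(x):|x|\ge R-M-|c|\}.$$
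Since $\omega_R\to0$, we can fix an integer $R\ge1$ with
$$\omega_R+\frac1R\le\min\Big(\frac1{8C_M},\frac{\delta_M}{2D_*}\Big).$$
Let $G$ be the kernel of $e^\Delta$, and let $L$ be a Lipschitz constant for $g$ on $[-B,B]$. Put
$$\kappa=\sigma e^{-L}\min_{|i|,|j|\le R}G_{ij},\qquad\eta=\min\Big(D_*,\frac{\kappa}{\|\Phi'\|}\Big),\qquad\delta=2\eta\Big(\omega_R+\frac1R\Big).$$
Then $\delta\le\delta_M$ and $2C_M\delta\le\eta/2$.

Choose a width $D\le2N$ with $D<D_*+\eta/2$. For large $t$, write $v=v(t)$ and $n=\lfloor ct\rfloor$.

**Step 3: in each row, one barrier improves.** By (10), we have $\Phi[v]-\Phi[v+D]\ge2\sigma$ on the column $i=n$. Let
$$A=\{j:\ u_{nj}(t)\le\Phi[v]_{nj}-\sigma\}.$$
For $j\notin A$, we then have $u_{nj}(t)\ge\Phi[v+D]_{nj}+\sigma$. Define
$$\chi_j=\big(1-\operatorname{dist}(j,A)/R\big)_+,$$
with $\chi=0$ if $A$ is empty. Then $\|\partial\chi\|\le1/R$. If $\chi_j>0$, then $j$ is within distance $R$ of $A$. If $\chi_j<1$, then $j\notin A$.

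Let $\bar u(s)$ solve (1), starting at $s=0$ from the upper bound in (8). The function $s\mapsto\Phi[v+cs]$ solves (1) up to an error $O(\|\partial v\|)=o(1)$. Gronwall's inequality therefore gives $\bar u(1)=\Phi[v+c]+o(1)$.

The difference $\bar u(0)-u(t)$ is nonnegative, and it is at least $\sigma$ on $\{n\}\times A$. Hence (3) gives the first inequality below. The second follows in the same way from the lower bound in (8).
$$\begin{aligned}
u(t+1)&\le\Phi[v+c]-\kappa\,\chi_j\mathbf 1_{|i-n|\le R}+o(1),\\
u(t+1)&\ge\Phi[v+c+D]+\kappa\,(1-\chi_j)\mathbf 1_{|i-n|\le R}-o(1).
\end{aligned}\tag{11}$$

**Step 4: the gain exceeds the loss.** Put $w=v+c+\eta\chi$, so that $w+D-\eta=v+c+D-\eta(1-\chi)$. The mean value theorem gives
$$\begin{aligned}
\Phi[v+c]-\Phi[w]&\le\kappa\,\chi_j\mathbf 1_{|i-n|\le R}+\eta\,\omega_R,\\
\Phi[w+D-\eta]-\Phi[v+c+D]&\le\kappa\,(1-\chi_j)\mathbf 1_{|i-n|\le R}+\eta\,\omega_R.
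\end{aligned}\tag{12}$$
For $|i-n|\le R$ we used $\eta\|\Phi'\|\le\kappa$. For $|i-n|>R$ we used that, by (10), all four phases lie within $M+|c|$ of $n$.

Fix $t$ sufficiently large. Then (10), (11) and (12) give
$$\operatorname{osc}w\le M,\qquad\|\partial w\|\le\delta,\qquad\Phi[w+D-\eta]-\delta\le u(t+1)\le\Phi[w]+\delta.$$
Apply Proposition 4 to $w$ and to $w+D-\eta$. Since the Cole–Hopf flow commutes with adding constants, $D-\eta+2C_M\delta$ is a width. But
$$D-\eta+2C_M\delta\le D-\eta/2<D_*,$$
a contradiction. ∎

## 5. Proof of the Theorem

### Part (a)

**Lemma 6.** *If $\|u(t)-\Phi[v]\|\le\ell\epsilon$ with $\epsilon<\frac12$, then $i_*$ exists and is unique in each row, and $\|\gamma(t)-v\|\le\epsilon$.*

*Proof.* Row $j$ is below $\frac12$ far to the left and above $\frac12$ far to the right. So some $i$ satisfies $u_{ij}\le\frac12<u_{i+1,j}$. For any such $i$, the number $x=i-v_j$ lies in $[-1-\epsilon,\epsilon]$, an interval of length less than $2$. Two such indices would therefore be consecutive, which their defining inequalities forbid. Finally,
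$$0<\Phi(x-\epsilon)\le u_{ij}\le\Phi(x+\epsilon),$$
so $|\gamma_j-v_j|=|x-\Phi^{-1}(u_{ij})|\le\epsilon$. ∎

For a small width $D$, the bounds (8) give $\|u(t)-\Phi[v(t)]\|\le\|\Phi'\|D+o(1)$. By Lemma 6, $\gamma(t)$ is defined for large $t$, and $\|\gamma(t)-v(t)\|\le CD+o(1)$. Hence $\limsup_{t\to\infty}\zeta(t)\le CD$, with $C$ independent of $D$. Proposition 5 now proves (a). ∎

By (10), we also have $\|\gamma(t)-ct\|\le3N+2$ for large $t$. So for large $\tau$ we can apply Proposition 4 with $v=\gamma(\tau)$, $\delta=\zeta(\tau)$ and $M=6N+4$. It gives $\|u(\tau+t)-\Phi[S_t\gamma(\tau)]\|\le C\zeta(\tau)$ for all $t\ge0$. By Lemma 6,
$$\sup_{t\ge0}\|\gamma(\tau+t)-S_t\gamma(\tau)\|\le C\zeta(\tau).\tag{13}$$
Here and below, $C$ is independent of $\tau$.

### Part (b)

**Lemma 7.** *As $\theta\to0$, we have $c_\theta=c+(d-\frac c2)\theta^2+O(|\theta|^3)$. Thus $c+c_2=2d$.*

*Proof.* Put $s=\tan\theta$ and $\lambda=c_\theta/\cos\theta$, with $\theta\ne0$ small. The wave in direction $\theta$ is $\Phi_\theta((i+sj-\lambda t)\cos\theta)$. For a large constant $N_1$, it lies initially between $\Phi(i+sj-N_1)-|s|$ and $\Phi(i+sj+N_1)+|s|$.

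The phases $V_j=-sj+(c+ds^2)t\pm N_1$ have defect $|s|^3$. On the row $j=0$, Lemma 2 with $\delta=|s|$ gives
$$\Phi\big(i-(c+ds^2)t-N_1-q\big)-C|s|\le\Phi_\theta\big((i-\lambda t)\cos\theta\big)\le\Phi\big(i-(c+ds^2)t+N_1+q\big)+C|s|,$$
where $q\le C|s|+C|s|^3t$.

Suppose that $\lambda$ lies outside the closed interval with centre $c+ds^2$ and radius $C|s|^3$. Take $\lambda'$ strictly between $\lambda$ and this interval, put $i=\lfloor\lambda't\rfloor$, and let $t\to\infty$. We obtain $1\le C|s|$, which is false for small $\theta$. Hence
$$c_\theta=(c+d\tan^2\theta)\cos\theta+O(|\theta|^3),$$
and the lemma follows. ∎

Equation (2) therefore reads $\dot\Gamma=F(\partial\Gamma,\bar\partial\Gamma)$, where
$$F(x,y)=c+\frac{x+y}{\beta^2}+2d(\beta-1),\qquad\beta=\sqrt{1+\tfrac12(x^2+y^2)}.$$
The function $F$ is globally Lipschitz, so solutions in $\ell^\infty$ are unique and global. Near the origin,
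$$F(x,y)=c+x+y+\tfrac d2(x^2+y^2)+O(|x|^3+|y|^3).$$
Since $F$ is smooth and $F_x=F_y=1$ at the origin, we have $0\le F_x,F_y\le2$ on some square $[-\epsilon_1,\epsilon_1]^2$.

Let $V(t)=S_t\gamma(\tau)$, with defect $E$, and let $Z(t)=\Gamma(\tau+t)-V(t)$. By (7), $\dot V=F(\partial V,\bar\partial V)+O(E)$. For large $\tau$, we have $\|\partial V\|\le\zeta(\tau)\le\epsilon_1/2$.

As long as $\|Z\|\le\epsilon_1/4$, we also have $\|\partial\Gamma\|\le\|\partial V\|+2\|Z\|\le\epsilon_1$. The mean value theorem then gives $P_j(t),Q_j(t)\in[0,2]$ with
$$\dot Z_j+4Z_j=P_jZ_{j+1}+Q_jZ_{j-1}+(4-P_j-Q_j)Z_j+O(E).$$
Thus $\|\dot Z+4Z\|\le4\|Z\|+CE$, and $Z(0)=0$. Gronwall's inequality for $e^{4t}Z$, followed by Lemma 3, yields
$$\|Z(t)\|\le C\int_0^tE\le C\zeta(\tau).$$
For large $\tau$ the right-hand side is less than $\epsilon_1/4$, so by continuity the bound holds for all $t\ge0$. Together with (13), this proves (b). ∎

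### Part (c)

Fix a large $\tau$. Put $n=\lfloor c\tau\rfloor$ and $v_j=n-\Phi^{-1}(u_{nj}(\tau))$. Since $|n-\gamma_j(\tau)|\le3N+3$, the values $u_{nj}(\tau)$ lie in the compact interval $J=\Phi([-3N-4,3N+4])$, on which $\Phi^{-1}$ is Lipschitz. Hence $\|v-\gamma(\tau)\|\le C\zeta(\tau)$. As $S_t$ is nonexpansive, (13) remains true with $S_tv$ in place of $S_t\gamma(\tau)$.

Let $h=e^{dv}$, or $h=v$ if $d=0$. Extend $\Phi^{-1}|_J$ continuously to $\mathbb R$. Since $u_{n0}(\tau)$ depends continuously on the datum in $X$, we have $h_j=f(T^ju^0)$ for a continuous $f:X\to\mathbb R$. By unique ergodicity, the averages $h^{(k)}=\frac1k\sum_{l=0}^{k-1}T^lh$ converge uniformly to a constant $\bar h$, which is positive if $d\neq0$. By (6),
$$\|e^{t\Delta_1}h-\bar h\|\le k\,t^{-1/2}\|h\|+\|h^{(k)}-\bar h\|.$$
Letting $t\to\infty$ and then $k\to\infty$, we see that $S_tv-ct$ converges uniformly to a constant.

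So there is $\mu_\tau\in\mathbb R$ with
$$\limsup_{t\to\infty}\|\gamma(t)-ct-\mu_\tau\|\le C\zeta(\tau).$$
This implies $|\mu_\tau-\mu_{\tau'}|\le C\zeta(\tau)+C\zeta(\tau')$, so $\mu_\tau$ tends to a limit $\mu$. Then $\|\gamma(t)-ct-\mu\|\to0$, and (a) gives the convergence of $u$.

Finally, suppose that $u^0_{ij}-u^{\rm per}_{ij}\to0$ as $|i|+|j|\to\infty$, with $u^{\rm per}$ periodic in $j$. Then $u^{\rm per}\in X$, being a pointwise limit of shifts of $u^0$. Any continuous $f$ on the compact space $X$ is uniformly continuous, so $f(T^ju^0)-f(T^ju^{\rm per})\to0$ as $|j|\to\infty$. Thus $f(T^ju^0)$ is a periodic sequence plus a sequence tending to zero. Its averages converge uniformly to a constant, so $u^0$ is uniquely ergodic. ∎
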